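\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^{\imath}}
\newcommand{\TT}{\mathbf T}
\newcommand{\M}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\I}{\mathbb I}
\newcommand{\II}{\mathbb I_0}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\one}{\mathbf 1}
\newcommand{\hN}{\widehat N}
\newcommand{\tr}{\mathsf T}
\DeclareMathOperator{\hgt}{ht}
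\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\allowdisplaybreaks

\begin{document}

\title[Affine $\imath$quantum groups at roots of unity]
{Finite-dimensional modules of affine $\imath$quantum groups at roots of unity: split type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, at a root of unity of any order outside a short list, every finite-dimensional module over an $\imath$quantum group of split untwisted affine type embeds in a finite-dimensional module over the De Concini--Kac quantum loop algebra. At the odd roots of unity treated by Beck and Kac, we identify the center with the coordinate ring of a space of formal loops $S(t)$ in the adjoint group. A loop is the central character of a finite-dimensional simple module exactly when it is rational and $S(t^{-1})$ is the transpose of $S(t)$.
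\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A quantum group of finite type becomes finite over its center at a root of unity $\ep$, so every central character occurs in a finite-dimensional module \cite{DK90, DKP92}. This fails for a quantum loop algebra $\U_\ep$. Beck and Kac \cite{BeK96} showed that its central characters are pairs of formal loops, one at $0$ and one at $\infty$. Such a pair comes from a finite-dimensional module exactly when both loops expand the same rational function.

The split affine $\imath$quantum groups $\Ui\subset\U$, also called generalized $q$-Onsager algebras \cite{BB10, Ko14}, are coideal subalgebras attached to the Chevalley involution. Building on the rank one work of Baseilhac and Kolb \cite{BK20}, Lu and Wang \cite{LW21} found a Drinfeld type presentation of $\Ui$ in type ADE, with representation theory as a stated aim. Zhang \cite{Zh22} extended it to type BCFG.

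Representations of affine $\imath$quantum groups, and $\imath$quantum groups at roots of unity, are two of the open directions listed in \cite{Wa21}. Bao and Sale \cite{BS21} constructed a Frobenius map for the divided power form. For the De Concini--Kac form of finite type, Song and Zhang \cite{SZ26} determined the center and the degree, and related simple modules to twisted conjugacy classes.

\subsection{Goal}

We study the finite-dimensional modules of the De Concini--Kac form $\Ui_\ep\subset\U_\ep$ in all split untwisted affine types. The algebra $\Ui_\ep$ is not finite over its center, and its Drinfeld type presentation gives no triangular decomposition. So neither the finite type methods nor the highest weight theory of \cite{BeK96} applies to it directly. We give a construction that yields all finite-dimensional modules as quotients, and we determine their central characters.

\subsection{The embedding theorem}

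Our first main result (Theorem~\ref{thm:embed}) is that \emph{every finite-dimensional $\Ui_\ep$-module, simple or not, is a submodule and also a quotient of a finite-dimensional $\U_\ep$-module}. Every simple module is a quotient of an explicit baby Verma module. The order of $\ep$ may be even, and in type ADE the only condition is $\ep^4\ne1$.

The statement is false away from roots of unity. For instance, the two generators of the $q$-Onsager algebra may act on a one-dimensional module by arbitrary scalars, whereas their eigenvalues on finite-dimensional modules of the quantum loop algebra then lie in a countable set.

The proof rests on an Iwasawa decomposition adapted to currents (Theorem~\ref{thm:Iwasawa}). A Verma module for the Drinfeld triangular decomposition of $\U_\ep$, restricted to $\Ui_\ep$, is induced from the commutative subalgebra generated by the Lu--Wang series $\Theta_i(z)$. These act on the highest weight vector by
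\begin{equation}\label{eq:intro}
\Theta_i(z)\longmapsto \varphi_i^+(z)\,\varphi_i^-(z^{-1}).
\end{equation}
On a finite-dimensional module, the Drinfeld type relations force $\Theta_i(z)$ to be rational and invariant under $z\mapsto z^{-1}$. It can therefore be factored as in \eqref{eq:intro}.

\subsection{The center and central characters}

Now let $\ep$ have odd order $\ell$, subject to the coprimality conditions of \cite{BeK96}. Let $G$ be the adjoint group and $N_+$ a maximal unipotent subgroup. We show in Theorem~\ref{thm:center} that the center of $\Ui_\ep$ is central in $\U_\ep$ and is the coordinate ring of
\[
\hN=\{S\in G(\C[[t]])\mid S(0)\in N_+\}.
\]
Our second main result (Theorem~\ref{thm:rational}) is the $\imath$-analogue of the Beck--Kac theorem: \emph{$S\in\hN$ is the central character of a finite-dimensional simple module if and only if}
\[
S\in G(\C(t))\qquad\text{and}\qquad S(t^{-1})=S(t)^{\tr}.
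\]
Moreover, only finitely many simple modules share a given $S$ and a given linear recurrence for the real root vectors. We do not obtain a bijective parametrization of the simple modules.

\subsection{Relation to earlier work}

The embedding theorem is modeled on Casselman's subrepresentation theorem, and on Kostant's description of highest weight modules as cyclic modules over a symmetric subalgebra \cite{Kos04}. For a generic parameter, the factorization \eqref{eq:intro} is due to Prze\'zdziecki \cite{Pr23} in rank one and to Li and Prze\'zdziecki \cite{LP25} in classical types. We give a short uniform proof of the form that we need, using the intertwining property of braid symmetries found by Wang and Zhang \cite{WZ23}. Away from roots of unity, a generic cyclicity theorem for a different restriction functor appears in \cite{ALPV26}.

Recurrences for root vectors go back to Davies \cite{Dav90} for the Onsager algebra, and a version of them is used in \cite{BeK96}. Our construction of central elements is parallel to the finite type construction in \cite{SZ26}.

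\subsection{Organization}

Section~\ref{sec:loop} constructs baby Verma modules for $\U_\ep$. Section~\ref{sec:Iwasawa} proves the Iwasawa decomposition, and Section~\ref{sec:embed} the embedding theorem. The center is computed in Section~\ref{sec:center}, and the central characters in Section~\ref{sec:char}.

\section{Quantum loop algebras and baby Verma modules}\label{sec:loop}

This section concerns only the quantum loop algebra. We collect the integral statements that we need and prove a finiteness property of truncated Verma modules.

\subsection{Specialization}

Let $\fg$ be a simple complex Lie algebra, with simple roots $\alpha_i$ and fundamental coweights $\omega_i$ for $i\in\II$. Let $\cR_0^+$ be its set of positive roots, $Q$ its root lattice, and $Q^+=\N\cR_0^+$. Let $(c_{ij})_{i,j\in\I}$ be the untwisted affine Cartan matrix, where $\I=\II\cup\{0\}$, and let $\de$ be the basic imaginary root. Short roots have square length $2$. Put $v_i=v^{(\alpha_i,\alpha_i)/2}$ and $[n]_i=(v_i^n-v_i^{-n})/(v_i-v_i^{-1})$.

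Let $\U$ be the Drinfeld--Jimbo algebra over $\C(v)$ on $E_i,F_i,K_i^{\pm1}$ $(i\in\I)$, modulo $K_\de=1$. Its coproduct satisfies $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$ and $\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$. It is graded by the affine root lattice $\Z\I$. We call this grading the \emph{degree}, and its image in $Q=\Z\I/\Z\de$ the \emph{weight}. An element of weight $-\mu$ has \emph{depth} $\hgt(\mu)$.

The extended affine Weyl group $\widetilde W$ contains the translations $t_\lambda(\beta)=\beta-\langle\lambda,\beta\rangle\de$. We write $T_i$ for Lusztig's $T''_{i,1}$ \cite{Lus94}, so that
\[
F_i':=T_i(F_i)=-K_i^{-1}E_i .
\]
This gives automorphisms $T_w$ for $w\in\widetilde W$. Put $T_{\omega_i}=T_{t_{\omega_i}}$.

Fix a root of unity $\ep$ of order $\ell$, and let $\ep_i$ be the value of $v_i$ at $\ep$. We assume throughout that, for all $i,j\in\I$,
\begin{equation}\label{eq:order}
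\ep_i^{2k}\ne1\qquad\text{for } 1\le k\le\max(2,-c_{ij}).
\end{equation}
Let $R\subset\C(v)$ be the local ring at $\ep$, and let $\U_R$ be the $R$-subalgebra generated by $E_i,F_i,K_i^{\pm1}$. It is free over $R$, has the usual triangular decomposition, and is stable under all $T_w^{\pm1}$. Set $\U_\ep=\U_R/(v-\ep)\U_R$. The elements $F_i^\ell$ are central in $\U_\ep$ \cite[\S3]{DK90}.

We will use the following fact, which we call \emph{purity}. If some elements of $\U_R$ are linearly independent in $\U_\ep$, then their $R$-span is the intersection of $\U_R$ with their $\C(v)$-span.

\subsection{Drinfeld generators}

Choose signs $o(i)$, $i\in\II$, that alternate along the Dynkin diagram. By \cite{Be94a, BCP99}, the elements
\[
x^+_{i,r}=o(i)^rT_{\omega_i}^{-r}(E_i),\qquad x^-_{i,r}=o(i)^rT_{\omega_i}^{r}(F_i),
\]
together with the $K_i^{\pm1}$ and certain $h_{i,m}$ $(m\ne0)$, generate $\U$ and satisfy Drinfeld's relations. We abbreviate
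\[
x_{i,r}=x^-_{i,-r},\qquad x_i(z)=\sum_{r\in\Z}x_{i,r}z^r,
\]
\[
\varphi_i^\pm(z)=\sum_m\varphi^\pm_{i,m}z^m=K_i^{\pm1}\exp\Big(\pm(v_i-v_i^{-1})\sum_{m\ge1}h_{i,\pm m}z^{\pm m}\Big).
\]
The $K_i$ and $h_{i,m}$ commute with each other, and
\begin{align}
[h_{i,m},x^\pm_{j,r}]&=\pm\frac{[mc_{ij}]_i}{m}\,x^\pm_{j,r+m},\label{eq:hx}\\
[x^+_{i,k},x_{j,r}]&=\de_{ij}\frac{\varphi^+_{i,k-r}-\varphi^-_{i,k-r}}{v_i-v_i^{-1}},\label{eq:x+x}\\
(v_i^2z-w)x_i(z)x_i(w)&+(v_i^2w-z)x_i(w)x_i(z)=0.\label{eq:xx}
\end{align}
Let $\U^<$, $\U^0$, $\U^>$ be generated by the $x_{i,r}$, by the $K_i^{\pm1},h_{i,m}$, and by the $x^+_{i,r}$, respectively. Then $\U=\U^<\otimes\U^0\otimes\U^>$, and $\U^0$ is a polynomial ring in the $h_{i,m}$ over $\C(v)[K_i^{\pm1}]$. The algebra $\U^<$ is presented by Drinfeld's quadratic and Serre relations; see \cite{He05}. Let $\U_R^<,\U_R^0,\U_R^>$ be the $R$-subalgebras with the same generators.

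\begin{lemma}\label{lem:tri}
Multiplication gives $\U_R^<\otimes_R\U_R^0\otimes_R\U_R^>\cong\U_R$.
\end{lemma}

\begin{proof}
The map is injective, because the factors are torsion-free and it is injective over $\C(v)$. By \eqref{eq:hx} and \eqref{eq:x+x}, its image is the subalgebra $\U'\subset\U_R$ generated by the $x^\pm_{i,r}$ and $K_i^{\pm1}$. We must show $E_0,F_0\in\U'$.

The algebra $\U'$ is stable under each $T_{\omega_j}^{\pm1}$. Let $i\in\II$. For $j\ne i$, the automorphism $T_i$ commutes with $T_{\omega_j}$, so $T_i$ and $T_i^{-1}$ send $x^\pm_{j,r}$ into $\U'$. By \cite[\S3]{Be94a}, the $R$-algebra generated by $K_i^{\pm1},x^\pm_{i,0},x^\pm_{i,\mp1}$ is a copy of $\U_R$ for $\mathfrak{sl}_2$ with parameter $v_i$, on which $T_i$ and $T_{\omega_i}$ act by the rank one symmetries. It therefore contains all $x^\pm_{i,r}$ and their images under $T_i$ and $T_i^{-1}$.

So $\U'$ is stable under the extended affine braid group, which is generated by the $T_i,T_{\omega_i}$ for $i\in\II$. Choose $w\in\widetilde W$ and $j\in\II$ with $w\alpha_j=\alpha_0$. Then $E_0=T_w(E_j)$ and $F_0=T_w(F_j)$ lie in $\U'$.
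\end{proof}

Hence $\U_\ep=\U_\ep^<\otimes\U^0_\ep\otimes\U^>_\ep$, and $\U_\ep^<$ is generated by the $x_{i,r}$.

\subsection{Root vectors}\label{subsec:roots}

Let $\xi$ be the translation by $2\sum_i\omega_i$. Fix a reduced expression $\xi^{-1}=s_{i_1}\cdots s_{i_d}$, and extend $(i_k)$ to $k\in\Z$ with period $d$. Every finite segment of this sequence is reduced. Define automorphisms $\tau_k$ and elements $y_k$, for $k\in\Z$, by
\begin{equation}\label{eq:yk}
\tau_1=1,\qquad \tau_{k+1}=\tau_kT_{i_k}^{-1},\qquad y_k=\tau_k(F_{i_k}).
\end{equation}
The automorphism $\tau=T_\xi^{-1}$ satisfies $\tau(y_k)=y_{k+d}$ and $\tau(x_{i,r})=x_{i,r+2}$.

The degree of $y_k$ is $-\beta_k-m_k\de$, where $(\beta_k,m_k)$ runs once through $\cR_0^+\times\Z$. We have $m_k\ge0$ if and only if $k\ge1$. Among indices with the same $\beta_k$, the integer $m_k$ increases with $k$. For a finitely supported function $a:\Z\to\N$, put $y^a=\prod_ky_k^{a_k}$, with $k$ increasing from left to right.

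\begin{lemma}\label{lem:PBW}
\begin{enumerate}
\item The $y^a$ form an $R$-basis of $\U_R^<$.
\item The $R$-span $\mathcal N$ of the $y^a$ supported in $k\ge1$ is the intersection of $\U_R$ with the $\C(v)$-algebra generated by the $x_{i,r}$, $r\ge0$.
\item For $k<l$, the element $y_ly_k-v^{\pm(\beta_k,\beta_l)}y_ky_l$ is an $R$-combination of monomials supported strictly between $k$ and $l$. The sign does not depend on $k,l$.
\item Each $y_k^\ell$ is central in $\U_\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\C(v)$, part (3) is the Levendorskii--Soibelman relation, and (1)--(2) are standard; see \cite{Be94b}. We recall the reason. The monomials supported in $[1,nd]$ span the quantum Schubert cell algebra of $\xi^{-n}$, which does not depend on the reduced expression. It therefore contains a given $x_{i,r}$, $r\ge0$, once $n$ is large. The union of these algebras has the graded dimension of $U(\mathfrak n_-[t])$. By specialization at $v=1$, the $x_{i,r}$ with $r\ge0$ generate a subalgebra at least this large. This gives (2), and powers of $\tau$ give (1).

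By purity and Lemma~\ref{lem:tri}, it remains for (1)--(3) to show that the $y^a$ are independent in $\U_\ep$. After applying a power of $\tau$, a relation reads $\sum_pF_{i_1}^pT_{i_1}^{-1}(u_p)=0$. Here each $u_p\in\U_\ep^-$ is a combination of the analogous monomials for the sequence $i_2,i_3,\dots,i_n$. Applying $T_{i_1}$ gives $\sum_p(F'_{i_1})^pu_p=0$, so all $u_p=0$. We conclude by induction on $n$. Part (4) holds because $y_k^\ell=\tau_k(F_{i_k}^\ell)$.
\end{proof}

Let $Z^<$ be the central subalgebra of $\U_\ep$ generated by the $y_k^\ell$.

\subsection{Truncated Verma modules}

Let $\M=\U/\sum\U x^+_{i,r}$, and let $\one$ be the class of $1$. This is a $(\U,\U^0)$-bimodule, isomorphic to $\U^<\otimes\U^0$ and graded by depth in $\N$. Define $\M_R\subset\M$ and $\M_\ep$ in the same way. For a finite-dimensional commutative $\C$-algebra $A$ and a homomorphism $\psi:\U^0_\ep\to A$, put
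\[
M(\psi)=\M_\ep\otimes_{\U_\ep^0}A\cong\U_\ep^<\otimes A .
\]

Let $P(z)=\sum_sp_sz^s\in\C[z]$ be monic of even degree $2n$, and suppose that
\begin{equation}\label{eq:adm}
P(z)\,\psi\big(\varphi_i^+(z)-\varphi_i^-(z)\big)=0\qquad(i\in\II).
\end{equation}
Let $\mathcal D\subset M(\psi)$ be the span of the vectors $\sum_sp_sx_{i,r+s}\one\otimes e$, for $i\in\II$, $r\in\Z$ and $e\in A$. It is stable under $\U_\ep^0$ by \eqref{eq:hx}. It is killed by all $x^+_{j,k}$ by \eqref{eq:x+x} and \eqref{eq:adm}. So $\U_\ep^<\mathcal D$ is a $\U_\ep$-submodule.

\begin{definition}
The \emph{truncated Verma module} is $W(\psi,P)=M(\psi)/\U^<_\ep\mathcal D$. If $A=\C$ and $\fa\subset Z^<$ is an ideal of codimension one, we call $W(\psi,P)/\fa W(\psi,P)$ a \emph{baby Verma module}.
\end{definition}

\begin{proposition}\label{prop:finite}
Let $W=W(\psi,P)$. For every ideal $\fa\subset Z^<$ of finite codimension,
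\[
\dim W/\fa W\le\ell^{nd}\,\dim A\,\dim(Z^</\fa).
\]
\end{proposition}

\begin{proof}
The substitution $x_i(z)\mapsto P(z^{-1})x_i(z)$ multiplies each defining relation of $\U^<$, in generating function form, by a Laurent polynomial. So it defines an algebra endomorphism $\mu_P$ of $\U^<$. This endomorphism commutes with $\tau$ and preserves $\U_R^<$. It preserves $\mathcal N$ by Lemma~\ref{lem:PBW}(2). If $u\in\U^<_R$ has positive depth, then $\mu_P(u)$ kills $\one\otimes A$ in $W$.

Say that an element of degree $-\beta-m\de$, with $\beta\in Q$, has loop degree $m$. For homogeneous $u\in\mathcal N$, the difference $\mu_P(u)-\tau^n(u)$ is a sum of elements of $\mathcal N$ whose loop degrees are smaller than that of $\tau^n(u)$.

Every ordered monomial in $\mathcal N$ has the form $y^a\tau^n(u)$, where $a$ is supported in $[1,nd]$ and $u\in\mathcal N$ is a monomial. If $u\ne1$, it acts on $\one\otimes A\subset W$ as $y^a(\tau^n(u)-\mu_P(u))$. Loop degrees in $\mathcal N$ are nonnegative. By induction on the loop degree, $\mathcal N(\one\otimes A)$ is spanned by the $y^a\one\otimes A$ with $a$ supported in $[1,nd]$.

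The same argument applies to $\tau^{-s}(\mathcal N)$, with the interval shifted by $-sd$. Since $y_k^\ell\in Z^<$, the image of $\tau^{-s}(\mathcal N)(\one\otimes A)$ in $W/\fa W$ satisfies the stated bound. These images increase with $s$ and exhaust $W/\fa W$.
\end{proof}

\section{An Iwasawa decomposition via the Drinfeld type presentation}\label{sec:Iwasawa}

Here we compare the root vectors of $\Ui$ with those of $\U$, and then describe $\M_\ep$ as a $\Ui_\ep$-module.

\subsection{Affine $\imath$quantum groups of split type}\label{subsec:filt}

Let $\Ui\subset\U$, $\Ui_R\subset\U_R$ and $\Ui_\ep\subset\U_\ep$ be the subalgebras generated by
\[
B_i=F_i+F_i'=F_i-v_i^{-2}E_iK_i^{-1}\qquad(i\in\I).
\]
They are right coideals, since $\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i$. The algebra $\Ui$ is the central reduction $\mathbb K_i=1$ of the universal $\imath$quantum group in \cite{LW21, Zh22}. In $\U_\ep$, any other nonzero coefficients of $E_iK_i^{-1}$ give a subalgebra conjugate to $\Ui_\ep$ under a rescaling automorphism.

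Let $\Ui_{\le n}$ be spanned by the words of length at most $n$ in the $B_i$. Choose words $J$ such that the $F_J$ form an $R$-basis of $\U_R^-$. Then the $B_J$ of length at most $n$ form a basis of $\Ui_{\le n}$ \cite[\S6]{Ko14}.

With respect to the height of the degree, the lowest component of $B_J$ is $F_J$ and the highest is $F'_J$. The $F'_J$ are also independent, since $F'_J$ differs from $E_J$ by an invertible factor that depends only on its degree. Thus if $b\in\Ui_{\le n}\setminus\Ui_{\le n-1}$, the lowest and highest heights in $b$ are $-n$ and $n$.

The $B_J$ remain independent in $\U_\ep$. By purity,
\begin{equation}\label{eq:pure}
\Ui_R=\Ui\cap\U_R,\qquad \Ui_\ep=\Ui_R/(v-\ep)\Ui_R,
\end{equation}
and taking lowest components identifies $\gr\Ui_\ep$ with $\U^-_\ep$.

\subsection{Braid symmetries}

The extended affine braid group acts on $\Ui$ by automorphisms $\TT_w$ \cite{LW21, Zh22}. The formulas for $\TT_i^{\pm1}(B_j)$ have denominators dividing $[-c_{ij}]_i!$ when $j\ne i$, and $\TT_i(B_i)=B_i$. So these automorphisms act on $\Ui_R$ and $\Ui_\ep$. By \cite[Theorem B]{WZ23} and its Kac--Moody version \cite{Zh23}, there are series $\Upsilon_i\in1+E_i^2\,\C(v)[[E_i^2]]$ such that
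\begin{equation}\label{eq:WZ}
\TT_i^{-1}(b)\,\Upsilon_i=\Upsilon_i\,T_i^{-1}(b)\qquad(b\in\Ui).
\end{equation}
Our parameter is the distinguished one of \cite{WZ23}, for which $T_i$ needs no rescaling.

For $w\in\widetilde W$, define the sets of affine roots
\[
\cR^-(w)=\{\beta>0\mid w\beta<0\},\qquad \cR^+(w)=\{\beta<0\mid w^{-1}\beta>0\}.
\]

\begin{lemma}\label{lem:braid}
Let $e=\pm1$. Every homogeneous component of $\TT_w^e(B_j)-T_w^e(B_j)$ has degree $w^e\alpha_j+2\eta$ or $-w^e\alpha_j+2\eta$, where $\eta$ is a nonempty sum of elements of $\cR^e(w)$, repetitions allowed. In particular, $\TT_w^e(B_j)\in\Ui_{\le|\hgt(w^e\alpha_j)|}$.
\end{lemma}

\begin{proof}
Iterate \eqref{eq:WZ} along a reduced expression. This gives $\TT_w^{-1}(b)=\Upsilon\,T_w^{-1}(b)\,\Upsilon^{-1}$, where $\Upsilon$ has one factor for each $\beta\in\cR^-(w)$. That factor is a series with constant term $1$ and degrees in $2\N\beta$. Only finite sums occur in each degree.

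Relation \eqref{eq:WZ} is equivalent to $\TT_i(b)=T_i(\Upsilon_i)^{-1}T_i(b)\,T_i(\Upsilon_i)$, and iterating this treats $e=1$. For the last claim, look at the lowest height if $e=-1$ and at the highest height if $e=1$.
\end{proof}

Define $Y_k\in\Ui_R$ by \eqref{eq:yk}, with $\TT_i,B_i$ in place of $T_i,F_i$. Following \cite{LW21}, put $B_{i,r}=o(i)^r\TT_{\omega_i}^{-r}(B_i)$.

For a dominant coweight $\lambda$, every element of $\cR^\pm(t_\lambda)$ has weight $\alpha\in\cR_0^+$ with $\langle\lambda,\alpha\rangle>0$. Also, $\tau_k=T_w^e$ for some $w,e$ with $\cR^e(w)\subset\cR^e(\xi^n)$ for large $n$. So Lemma~\ref{lem:braid} gives:
\begin{align}
&B_{i,r}-x_{i,r}\ \text{ has weights in }\ \alpha_i+2Q^+,\label{eq:Blead}\\
&Y_k-y_k\ \text{ has weights in }\ -\beta_k+2(Q^+\setminus\{0\}).\label{eq:Ylead}
\end{align}

\subsection{The Drinfeld type relations}

Put $B_i(z)=\sum_rB_{i,r}z^r$ and $\boldsymbol\Delta(z)=\sum_{k\in\Z}z^k$. We use the following part of the Drinfeld type presentation \cite[Theorems 3.13 and 5.1]{LW21}, \cite{Zh22}. There are pairwise commuting elements $H_{i,m}\in\Ui$, for $i\in\II$ and $m\ge1$, such that with
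\[
\Theta_i(z)=\exp\Big((v_i-v_i^{-1})\sum_{m\ge1}H_{i,m}z^m\Big)
\]
we have
\begin{gather}
[H_{i,m},B_{j,r}]=\frac{[mc_{ij}]_i}{m}\,(B_{j,r+m}-B_{j,r-m}),\label{eq:HB}\\
\begin{split}
(v_i^2z-w)B_i(z)B_i(w)&+(v_i^2w-z)B_i(w)B_i(z)\\
&=\frac{(w-z)\boldsymbol\Delta(zw)}{v_i-v_i^{-1}}\big(\Theta_i(z)-\Theta_i(w)\big).
\end{split}\label{eq:BB}
\end{gather}
Our $\Theta_i(z)$ is the series $\acute{\boldsymbol\Theta}_i(z)=\frac{1-v_i^{-2}z^2}{1-z^2}\boldsymbol\Theta_i(z)$ of \cite{LW21}.

The coefficient of $z^{m-1}w^0$ in \eqref{eq:BB} expresses the $m$th coefficient of $\Theta_i(z)$ through earlier coefficients, products of $B_{i,m-1}$ with $B_{i,-1}$, and products of $B_{i,m-2}$ with $B_{i,0}$. By Lemma~\ref{lem:braid}, it follows that
\[
H_{i,m}\in\Ui_R\cap\Ui_{\le m\hgt(\de)}.
\]
By \eqref{eq:Blead}, the left side of \eqref{eq:BB} has weights in $\{-2\alpha_i\}\cup2Q^+$, and its component of weight $-2\alpha_i$ vanishes by \eqref{eq:xx}. Hence all weights of $H_{i,m}$ lie in $2Q^+$.

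\begin{proposition}[cf. \cite{Pr23, LP25}]\label{prop:factor}
The weight zero component of $H_{i,m}$ acts on $\M$, and hence on $\M_\ep$, as $h_{i,m}-h_{i,-m}$.
\end{proposition}

\begin{proof}
Let $c$ be the difference of the two elements. Compare the weight $-\alpha_j$ part of \eqref{eq:HB} with \eqref{eq:hx}. This shows that $c$ commutes with every $x_{j,r}$. Write $c=\sum_{\mu\in Q^+}c_\mu$ with $c_\mu\in\U^<_{-\mu}\U^0\U^>_\mu$. It suffices to prove $c_0=0$.

Applying $[c,x_{j,r}]=0$ to $\one$ gives
\[
[c_0,x_{j,r}]\one=-c_{\alpha_j}x_{j,r}\one .
\]
The right side lies in $\sum_sx_{j,s}\U^0\one$, where $s$ runs over a finite set independent of $r$. The left side is a finite sum $\sum_nx_{j,r+n}u_n\one$, with $u_n\in\U^0$ independent of $r$. Taking $r$ large shows that all $u_n$ vanish.

By \eqref{eq:hx}, this means that $c_0$ is invariant under the substitution
\[
K_p\mapsto v_p^{-c_{pj}}K_p,\qquad h_{p,n}\mapsto h_{p,n}-\frac{[nc_{pj}]_p}{n}w^{-n}
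\]
for every $j\in\II$ and $w\in\C^\times$. The quotient of the substitutions for $w$ and for $1$ is a translation in the variables $h_{p,n}$. The translations that fix a polynomial form a linear space, and the matrices $([nc_{pj}]_p)_{p,j\in\II}$ are invertible over $\C(v)$. So $c_0$ does not involve the $h_{p,n}$. Invariance under the scalings of the $K_p$ then makes $c_0$ a scalar.

This scalar is the counit of $c$. The counit kills the $h_{i,\pm m}$, and it kills $H_{i,m}$ by \eqref{eq:BB}. Thus $c_0=0$.
\end{proof}

\subsection{Restriction of Verma modules}

Let $\cH\subset\Ui_\ep$ be the subalgebra generated by the $H_{i,m}$. Write $H^b$ for a monomial in these elements, and $Y^a$ for an ordered monomial in the $Y_k$. Give $Y_k$ the \emph{size} $|\hgt(\beta_k+m_k\de)|$ and $H_{i,m}$ the size $m\hgt(\de)$. The size of a monomial is the sum of the sizes of its factors.

\begin{theorem}\label{thm:Iwasawa}
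\begin{enumerate}
\item The monomials $Y^aH^b$ of size at most $n$ form a basis of $\Ui_{\ep,\le n}$.
\item There is a homomorphism $\gamma:\cH\to\U^0_\ep$ with $\gamma(\Theta_i(z))=\varphi^+_i(z)\varphi_i^-(z^{-1})$, and
\[
\Ui_\ep\otimes_\cH\U_\ep^0\longrightarrow\M_\ep,\qquad b\otimes u\longmapsto b\,\one\,u,
\]
is an isomorphism.
\item The algebra $\Ui_\ep$ is generated by $\cH$ and the $B_{i,r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:factor}, $H_{i,m}\one=\one\,(h_{i,m}-h_{i,-m})$. This defines $\gamma$. The elements $h_{i,m}-h_{i,-m}$ are algebraically independent, and $\U_\ep^0$ is free over the algebra that they generate. By \eqref{eq:Ylead},
\begin{equation}\label{eq:tri}
Y^aH^b\one=y^a\one\,\gamma(H^b)+\text{terms of smaller depth}.
\end{equation}
So the $Y^aH^b$ are linearly independent, by Lemma~\ref{lem:PBW}.

Those of size at most $n$ lie in $\Ui_{\ep,\le n}$. The sizes of the generators are the heights of the positive affine roots, counted with multiplicity. Hence the number of these monomials is the dimension of the part of $\U^-_\ep$ in heights $\ge-n$, which is $\dim\Ui_{\ep,\le n}$. This proves (1). Part (2) follows from (1) and \eqref{eq:tri}.

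Let $\mathcal B$ be the subalgebra generated by $\cH$ and the $B_{i,r}$. Since the $x_{i,r}$ generate $\U_\ep^<$, relation \eqref{eq:Blead} and induction on depth show that $\mathcal B\otimes_\cH\U^0_\ep\to\M_\ep$ is onto. As $\U^0_\ep$ is free over $\cH$, part (3) follows from (2).
\end{proof}

\section{The embedding theorem}\label{sec:embed}

We first state the theorem. Its proof is given in \S\ref{subsec:proof}, after two lemmas on the series $\Theta_i(z)$.

\begin{theorem}\label{thm:embed}
Assume \eqref{eq:order}, and let $M$ be a finite-dimensional $\Ui_\ep$-module.
\begin{enumerate}
\item $M$ is a quotient of the restriction of a finite-dimensional $\U_\ep$-module. It is also a submodule of such a restriction.
\item If $M$ is simple, then it is a quotient of a baby Verma module, and of a finite-dimensional simple $\U_\ep$-module.
\end{enumerate}
\end{theorem}

\subsection{Rationality}

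A polynomial $P_0\in\C[z]$ with $P_0(0)\ne0$ is a \emph{recurrence} for $M$ if $P_0(z^{-1})B_i(z)$ acts on $M$ by zero for all $i\in\II$. A Laurent polynomial is \emph{balanced of degree $q$} if it is a monic polynomial of degree $q$ in $z+z^{-1}$.

\begin{lemma}\label{lem:rat}
Every finite-dimensional $\Ui_\ep$-module $M$ has a recurrence. Given a recurrence $P_0$, let $D(z)$ be the balanced scalar multiple of $P_0(z)P_0(z^{-1})(z-z^{-1})^2$, and let $q$ be its degree. Then $D(z)\Theta_i(z)$ acts on $M$ as a balanced Laurent polynomial of degree $q$.
\end{lemma}

\begin{proof}
By \eqref{eq:HB}, the operator $[2]_i^{-1}\operatorname{ad}H_{i,1}$ multiplies $B_i(z)$ by $z^{-1}-z$. Choose a monic polynomial $f$ that annihilates all these operators on $\End(M)$. Then $z^{\deg f}f(z-z^{-1})$ is a recurrence.

Now multiply \eqref{eq:BB} by $P_0(z^{-1})P_0(w^{-1})$. The left side acts by zero. The factor $\boldsymbol\Delta(zw)$ lets us put $w=z^{-1}$ in the other factors on the right. Therefore
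\[
D(z)\Theta_i(z)=D(z)\Theta_i(z^{-1})\quad\text{on }M.
\]
The powers of $z$ are bounded below on the left and above on the right. So this is a Laurent polynomial. It is invariant under $z\mapsto z^{-1}$, and its lowest term is $z^{-q}$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $A_0$ be a finite-dimensional commutative $\C$-algebra, and let $L\in A_0[z^{\pm1}]$ be balanced of degree $q$. There is a commutative $A_0$-algebra $A$, free of finite rank with a basis containing $1$, over which
\[
L(z)=f(z)f(z^{-1}),\qquad f(z)=\prod_{s=1}^q(a_s+a_s^{-1}z),\qquad a_s\in A^\times .
\]
If $A_0=\C$, we may take $A=\C$.
\end{lemma}

\begin{proof}
Adjoin roots of monic polynomials, one at a time, until $L=\prod_s(z+z^{-1}+c_s)$. Then adjoin a root $a_s$ of $a^4-c_sa^2+1$ for each $s$. It is a unit, and $(a_s+a_s^{-1}z)(a_s+a_s^{-1}z^{-1})=z+z^{-1}+c_s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:embed}}\label{subsec:proof}

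Fix a nonzero vector $m\in M$, and put $A_0=\cH/\operatorname{Ann}_\cH(m)$. Take $P_0$ and $D$ as in Lemma~\ref{lem:rat}. By repeated use of Lemma~\ref{lem:split}, there is an extension $A$ of $A_0$, of the kind described there, with
\[
D(z)\Theta_i(z)=f_i(z)f_i(z^{-1})\ \text{ in }A[z^{\pm1}],\qquad D(z)=g(z)g(z^{-1}).
\]
Here $f_i\in A[z]$ and $g\in\C[z]$ have the form given in that lemma.

The fraction $f_i/g$ is regular at $0$ and $\infty$, and its values there are mutually inverse units. So there is a homomorphism $\psi:\U_\ep^0\to A$ that sends $\varphi_i^+(z)$ and $\varphi_i^-(z)$ to the expansions of $f_i/g$ at $0$ and $\infty$. By construction, $\psi\circ\gamma$ is the natural map $\cH\to A_0\subset A$. Let $P$ be a monic multiple of $P_0g$ of even degree. Then \eqref{eq:adm} holds, and $P(z^{-1})B_i(z)$ kills $M$.

By Theorem~\ref{thm:Iwasawa}, $M(\psi)\cong\Ui_\ep\otimes_\cH A$. Since $1$ belongs to an $A_0$-basis of $A$, there is an $\cH$-linear map $A\to M$ with $1\mapsto m$. It extends to a $\Ui_\ep$-homomorphism
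\[
\pi:M(\psi)\longrightarrow M,\qquad \one\otimes1\longmapsto m.
\]

We claim that $\pi$ factors through $W=W(\psi,P)$. By \eqref{eq:Blead} we have $B_{i,r}\one=x_{i,r}\one$, so $\pi(\mathcal D)=0$. For $\eta\in\mathcal D$, the vector $Y^a\eta-y^a\eta$ lies in the graded submodule $\U_\ep^<\mathcal D$, and its components have depth smaller than that of $y^a\eta$. By induction on depth, $\U_\ep^<\mathcal D=\Ui_\ep\mathcal D$. This proves the claim.

The module $W$ is finitely generated over $\Ui_\ep$, so the space $\Hom_{\Ui_\ep}(W,M)$ is finite-dimensional. The central subalgebra $Z^<$ acts on this space through its action on $W$. Let $\fa\subset Z^<$ be the annihilator, an ideal of finite codimension. Then $\pi$ factors through $W/\fa W$, which is a finite-dimensional $\U_\ep$-module by Proposition~\ref{prop:finite}. Taking a direct sum over a basis of $M$ proves the first claim of (1).

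The formulas
\[
E_i\mapsto-F_iK_i,\qquad F_i\mapsto-K_i^{-1}E_i,\qquad K_i\mapsto K_i
\]
define an anti-involution of $\U_R$, and hence of $\U_\ep$, that fixes each $B_i$. It gives a duality on finite-dimensional modules which commutes with restriction. Applying the first claim to the dual of $M$ proves the second.

Suppose that $M$ is simple. Take $m$ to be a common eigenvector of $\cH$, so that $A=\C$. A common eigenvector of $Z^<$ in $\Hom_{\Ui_\ep}(W,M)$ is a surjection from a baby Verma module onto $M$. In a composition series of this $\U_\ep$-module, consider the first term with nonzero image. The corresponding simple factor maps onto $M$. This proves (2). \qed

\begin{remark}
Apply the theorem to $\Ui_\ep/I$, where $I$ is an ideal of finite codimension. It shows that $I$ contains $\Ui_\ep\cap J$ for some ideal $J\subset\U_\ep$ of finite codimension. Thus the profinite completion of $\Ui_\ep$ embeds in that of $\U_\ep$.
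\end{remark}

\section{The center}\label{sec:center}

We compute the center by producing central elements and then counting. For the rest of the paper, $\ell>1$ is odd and satisfies the conditions of \cite[(2.1.1)]{BeK96}. That is, $\ell$ is prime to
\[
n+1\ (A_n,C_n),\qquad 2n-1\ (B_n),\qquad n-1\ (D_n),\qquad 3\ (E_6,G_2).
\]
Then \eqref{eq:order} holds and each $\ep_i^2$ has order $\ell$. By \cite[Corollary 2.1]{BeK96},
\begin{equation}\label{eq:det}
\det\big([mc_{ij}]_i\big)_{i,j\in\II}\ne0\ \text{ at }v=\ep\qquad\text{if }\ell\nmid m.
\end{equation}

\subsection{The results of Beck and Kac}\label{subsec:BK}

Let $G$ be the adjoint group of $\fg$, with maximal torus $G_0$ and opposite maximal unipotent subgroups $N_\pm$. Let $g\mapsto g^\tr$ be the anti-involution of $G$ that fixes $G_0$ pointwise and exchanges the Chevalley generators $e_i$ and $f_i$. On loops, put
\[
\sigma(g)(t)=\big(g(t^{-1})^\tr\big)^{-1}.
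\]
Choose Chevalley generators of $L\fg=\fg[t^{\pm1}]$ with $\sigma(e_i)=-f_i$ for all $i\in\I$.

Let $\Omega$ be the group of pairs $(g_+,g_-)\in G(\C[[t]])\times G(\C[[t^{-1}]])$ such that $g_+(0)\in hN_+$ and $g_-(\infty)\in h^{-1}N_-$ for some $h\in G_0$. We regard $\hN=\{S\in G(\C[[t]])\mid S(0)\in N_+\}$ as the subgroup of pairs $(S,1)$. We use the following results.

\begin{enumerate}
\item[(BK1)] \cite[Proposition 2.3 and \S3]{BeK96}. There is a central Hopf subalgebra $Z=Z^-\otimes\C[K_i^{\pm\ell}]\otimes Z^+$ of $\U_\ep$. Here $Z^\pm=Z\cap\U_\ep^\pm$ is a polynomial ring, with one generator of degree $\pm\ell\beta$ for each positive affine root $\beta$, counted with multiplicity. The algebra $Z$ is closed under the Poisson bracket given by commutators of lifts divided by $v-\ep$.

\item[(BK2)] \cite[\S4.1 and Theorem 5.3]{BeK96}. There is an isomorphism of Poisson proalgebraic groups $\Spec Z\cong\Omega$. By its construction, the grading of $Z$ corresponds to conjugation by $G_0$ and rotation of $t$. The cotangent Lie algebra of $\Omega$ at the identity is $L\fg$. Up to a scalar, it is paired with $\Lie\Omega$ by
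\begin{equation}\label{eq:pair}
\langle(a_+,a_-),X\rangle=(a_+|X)-(a_-|X),
\end{equation}
where $(\cdot|\cdot)$ is the constant term of the invariant form.

\item[(BK3)] \cite[Theorem 6.6]{BeK96}. A pair $(g_+,g_-)\in\Omega$ is the character of $Z$ on a finite-dimensional simple $\U_\ep$-module if and only if $g_+$ and $g_-$ are the expansions at $0$ and $\infty$ of one element of $G(\C(t))$.
\end{enumerate}

Beck and Kac adjoin $K_\lambda$ for all weights $\lambda$, and use the simply connected group. Our $Z$ is the intersection of their center with $\U_\ep$, which amounts to dividing by the center of that group. Their algebra is free of finite rank over ours, so restriction and induction give (BK3) in the form above.

Let $\fm\subset Z$ be the augmentation ideal, so that $\fm/\fm^2=L\fg$. The classes of $F_i^\ell$ and $(F_i')^\ell$ span a pair of opposite simple root spaces. Put
\[
b_i=F_i^\ell+(F'_i)^\ell\in Z\qquad(i\in\I).
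\]
We may compose the isomorphism in (BK2) with the flip $(g_+,g_-)\mapsto(\sigma g_-,\sigma g_+)$, with conjugation by $G_0$, and with rotation of $t$. None of these affects (BK3), or \eqref{eq:pair} up to a scalar. We use them to arrange that
\begin{itemize}
\item the projection $Z\to Z^-$ given by the counit on the other two factors is restriction to $\hN$;
\item the class of $b_i$ in $L\fg$ is a nonzero multiple of $e_i-f_i$.
\end{itemize}

\begin{theorem}\label{thm:center}
The center $Z^\imath$ of $\Ui_\ep$ equals $\Ui_\ep\cap Z$, and it is generated as a Poisson algebra by the $b_i$, $i\in\I$. Restriction to $\hN$ is an algebra isomorphism $Z^\imath\cong\C[\hN]$.
\end{theorem}

The proof is completed in \S\ref{subsec:centerproof}.

\subsection{Central elements in rank one}

The next lemma is known in finite type; compare \cite{SZ26}. We include a proof for our normalization.

\begin{lemma}\label{lem:cheb}
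There is a monic polynomial $p_i$ of degree $\ell$ with $p_i(B_i)=b_i$.
\end{lemma}

\begin{proof}
It suffices to check this on the $\ell$-dimensional simple modules of $U_{\ep_i}(\mathfrak{sl}_2)$ on which $F_i$ is invertible, since these separate points \cite{DK90}. We have $F'_iF_i=c-CK_i^{-1}+c'K_i^{-2}$, where $C$ is the Casimir element and $c,c'$ are constants.

Let $\kappa\ep_i^{-2s}$, for $s\in\Z/\ell$, be the eigenvalues of $K_i$. In a basis of eigenvectors, $B_i$ is a cyclic tridiagonal matrix with zero diagonal. Therefore $\det(x-B_i)=p(x)-b_i$, where $p(x)$ is a sum over matchings of the $\ell$-cycle. A matching with $j$ edges contributes $(-1)^jx^{\ell-2j}$ times a product of $j$ eigenvalues of $F_i'F_i$.

So $p(x)$ is a polynomial in $\kappa^{-1}$ of degree less than $\ell$, and it is invariant under $\kappa\mapsto\ep_i^2\kappa$. It thus equals its value at $\kappa^{-1}=0$, which does not depend on $C$. The Cayley--Hamilton theorem finishes the proof.
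\end{proof}

\subsection{Leading terms of central elements}

Order the basis $Y^aH^b$ first by the depth of $y^a$, then lexicographically in $a$ starting from the smallest index, and then by any total order on $b$. Call $Y^aH^b$ \emph{divisible} if $\ell\mid a_k$ for all $k$ and $H^b$ involves only the $H_{i,m}$ with $\ell\mid m$.

\begin{proposition}\label{prop:lead}
The leading monomial of a nonzero central element of $\Ui_\ep$ is divisible.
\end{proposition}

\begin{proof}
Write the element as $\zeta=\sum_aY^a\lambda_a$ with $\lambda_a\in\cH$. Put $\bar\zeta=\sum y^a\gamma(\lambda_a)$, summed over the $a$ of maximal depth with $\lambda_a\neq0$. By \eqref{eq:Ylead} and Proposition~\ref{prop:factor}, $\bar\zeta$ is the part of the action of $\zeta$ on $\M_\ep$ that raises the depth most. The algebra $\U_\ep^<\U_\ep^0$ acts faithfully on $\M_\ep$. Since $\zeta$ commutes with $B_{j,r}$, it follows that $\bar\zeta$ commutes with every $x_{j,r}$.

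\emph{Step 1: the imaginary part.} Regard the $\lambda_a$ as polynomial functions on a finite-dimensional space $V$ with coordinates $H_{i,m}$, for $i\in\II$ and $m\le m_0$. Let $\kappa_{j,m}\in V$ have $H_{i,m}$-coordinate $[mc_{ij}]_i/m$ for each $i$, and all other coordinates zero. Put $\kappa_j(w)=\sum_m(w^m-w^{-m})\kappa_{j,m}$. By \eqref{eq:hx}, for any polynomial $\lambda$ on $V$,
\[
\gamma(\lambda)\,x_{j,r}=\sum_nx_{j,r+n}\,\gamma(\lambda^{(j,n)}),\quad\text{where}\quad\lambda(\,\cdot+\kappa_j(w))=\sum_n\lambda^{(j,n)}w^n.
\]

The element $x_{j,s}$ is a nonzero multiple of the root vector $y_{k(s)}$ of the same degree, and $k(s)$ increases with $s$. Take $r$ large. Then the products $y^ax_{j,r+n}$ in $\bar\zeta x_{j,r}$ are multiples of distinct ordered monomials. By Lemma~\ref{lem:PBW}(3), $x_{j,r}\bar\zeta$ involves no $y_k$ with $k>k(r)$. Hence $\lambda^{(j,n)}=0$ for all $n>0$ and all $\lambda=\lambda_a$ that occur in $\bar\zeta$.

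So the translate of $\lambda$ by $\kappa_j(w)$ has a limit as $w\to\infty$. Let $V_\lambda\subset V$ be the subspace of translations fixing $\lambda$. Orbits of unipotent groups on affine varieties are closed, so the orbit map is a closed embedding of $V/V_\lambda$. Therefore $\kappa_j(w)$ has a limit in $V/V_\lambda$, which forces $\kappa_{j,m}\in V_\lambda$ for all $j$ and $m$. By \eqref{eq:det}, $\lambda$ involves only the $H_{i,m}$ with $\ell\mid m$.

\emph{Step 2: the real part.} By Step 1, the coefficients $\gamma(\lambda_a)$ of $\bar\zeta$ commute with $\U^<_\ep$. Let $a$ be the largest exponent in $\bar\zeta$. Compare the leading terms of $\bar\zeta y_k=y_k\bar\zeta$, using Lemma~\ref{lem:PBW}(3). For every $k$ we get
\[
(\beta_k,\nu_k+a_k\beta_k)\equiv0\pmod\ell,\qquad\text{where }\ \nu_k=\sum_{l<k}a_l\beta_l-\sum_{l\ge k}a_l\beta_l .
\]
For $k\ll0$, we have $a_k=0$ and $\nu_k$ is a constant $\nu$, while $\beta_k$ takes every value in $\cR_0^+$. So $(\beta,\nu)\equiv0$ for every root $\beta$.

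Suppose that $k$ is the first index with $\ell\nmid a_k$. Then $\nu_k\equiv\nu$ modulo $\ell Q$, and hence $a_k(\beta_k,\beta_k)\equiv0\pmod\ell$. This is impossible, because $\ell$ is prime to $(\beta_k,\beta_k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:center}}\label{subsec:centerproof}

Let $Z'\subset Z$ be the Poisson subalgebra generated by the $b_i$. By \eqref{eq:pure}, the algebra $\Ui_\ep\cap Z$ is closed under the bracket. So Lemma~\ref{lem:cheb} gives
\[
Z'\subset\Ui_\ep\cap Z\subset Z^\imath .
\]

The generators of $Z^-$ map to a basis of the sum of the negative degree components of $\fm/\fm^2=L\fg$. This Lie algebra is generated by the classes of the $F_i^\ell$. By induction on height, $Z^-$ is generated by the $F_i^\ell$ as a Poisson algebra.

A Poisson monomial in the $b_i$ equals the same monomial in the $F_i^\ell$ plus components of greater height. Thus $\gr Z'\supset Z^-$ inside $\gr\Ui_\ep=\U_\ep^-$. By (BK1), the dimension of $Z'\cap\Ui_{\ep,\le n}$ is therefore at least the number of divisible monomials of size at most $n$. By Theorem~\ref{thm:Iwasawa}(1) and Proposition~\ref{prop:lead}, the dimension of $Z^\imath\cap\Ui_{\ep,\le n}$ is at most this number. Hence $Z'=Z^\imath$ and $\gr Z^\imath=Z^-$.

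Finally, the projection $Z\to Z^-=\C[\hN]$ is graded, and it fixes the lowest component of each element of $Z^\imath$. So it restricts to an isomorphism on $Z^\imath$. \qed

\section{Central characters of finite-dimensional modules}\label{sec:char}

By Theorem~\ref{thm:center}, the characters of $Z^\imath$ are the evaluations $\chi_S$ at the points $S\in\hN$. We now determine those that occur in finite-dimensional modules.

\subsection{Restriction of central characters}

\begin{lemma}\label{lem:restrict}
The character $(g_+,g_-)\in\Omega$ of $Z$ restricts on $Z^\imath$ to $\chi_S$, where
\[
S(t)=g_-(t^{-1})^\tr\,g_+(t).
\]
\end{lemma}

\begin{proof}
Consider the connected subgroup $L=\{(g,\sigma g)\mid g\in G_0\hN\}$ of $\Omega$. By Theorem~\ref{thm:center}, the differentials at the identity of the elements of $Z^\imath$ lie in the Lie subalgebra of $L\fg$ generated by the $e_i-f_i$. They are therefore fixed by $\sigma$. Since $\sigma$ preserves $(\cdot|\cdot)$, formula \eqref{eq:pair} shows that each $X\in\Lie L$, viewed as a derivation at the identity, kills $Z^\imath$.

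We have
\[
\Delta(Z^\imath)\subset(\Ui_\ep\otimes\U_\ep)\cap(Z\otimes Z)=Z^\imath\otimes Z.
\]
So the vector field $(X\otimes1)\Delta$ kills $Z^\imath$. Hence the functions in $Z^\imath$ are invariant under left translation by $L$. It remains to observe that
\[
(g_+,g_-)=(\sigma g_-,g_-)\cdot\big((\sigma g_-)^{-1}g_+,1\big).\qedhere
\]
\end{proof}

\subsection{Rational symmetric loops}

\begin{theorem}\label{thm:rational}
Let $S\in\hN$.
\begin{enumerate}
\item There is a finite-dimensional simple $\Ui_\ep$-module with central character $\chi_S$ if and only if $S$ is the expansion of an element of $G(\C(t))$ with $S(t^{-1})=S(t)^\tr$.
\item For each $P_0$, there are only finitely many isomorphism classes of finite-dimensional simple modules with central character $\chi_S$ and recurrence $P_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $M$ be such a module. By Theorem~\ref{thm:embed}(2), it is a quotient of a finite-dimensional simple $\U_\ep$-module. By (BK3) and Lemma~\ref{lem:restrict}, we have $S(t)=g(t^{-1})^\tr g(t)$ for some $g\in G(\C(t))$. So $S$ is rational and has the stated symmetry.

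Conversely, let $S$ be rational and symmetric. Since $S(0)\in N_+$, there is a Gauss decomposition $S=n_-hn_+$ over $\C(t)$. Its factors are regular at $0$, with $n_-(0)=h(0)=1$. By uniqueness of this decomposition, the symmetry of $S$ gives
\[
n_-(t)=n_+(t^{-1})^\tr,\qquad h(t)=h(t^{-1}).
\]
In particular, $n_+$ is regular at $\infty$ and $n_+(\infty)=1$.

Each $\alpha_i(h(t))$ is a quotient of two balanced Laurent polynomials of the same degree. As $G$ is adjoint, the simple roots are coordinates on $G_0$. So Lemma~\ref{lem:split} gives $k\in G_0(\C(t))$, regular at $0$ and $\infty$, with
\[
h(t)=k(t^{-1})k(t),\qquad k(0)k(\infty)=1.
\]
Put $g=kn_+$. Its expansions at $0$ and $\infty$ form a point of $\Omega$, and $S(t)=g(t^{-1})^\tr g(t)$. By (BK3), there is a finite-dimensional simple $\U_\ep$-module with character $g$. By Lemma~\ref{lem:restrict}, each of its $\Ui_\ep$-composition factors has central character $\chi_S$.

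(2) The Laurent polynomial $D$ in Lemma~\ref{lem:rat} depends only on $P_0$. The elements $H_{i,m\ell}$ are central, by \eqref{eq:HB} and Theorem~\ref{thm:Iwasawa}(3). Hence the series
\[
\prod_{s=0}^{\ell-1}\Theta_i(\ep^sz)=\exp\Big(\ell(\ep_i-\ep_i^{-1})\sum_{m\ge1}H_{i,m\ell}z^{m\ell}\Big)
\]
acts by scalars determined by $S$. On a common eigenvector of $\cH$, the roots of the balanced Laurent polynomial $D(z)\Theta_i(z)$ therefore lie in a finite set determined by $S$ and $P_0$. So finitely many pairs $(\psi,P)$, all with $A=\C$, suffice in \S\ref{subsec:proof}. Each simple module in question is a quotient of $W/(\ker\chi_S)W$ for one of the corresponding modules $W=W(\psi,P)$.

It remains to see that this quotient is finite-dimensional. The element $p_{i_k}(Y_k)$ is the image of $b_{i_k}$ under an automorphism of $\Ui_\ep$, so it is central. By \eqref{eq:Ylead}, the part of its action that raises the depth most is $y_k^\ell$. Thus the associated graded space of $W/(\ker\chi_S)W$, for the depth filtration, is a quotient of $W/\sum_ky_k^\ell W$. The latter is finite-dimensional by Proposition~\ref{prop:finite}.
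\end{proof}

\end{document}
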